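\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the Smallest Ingleton-Violating Group:\\ A Proof without Computer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mao, Thill and Hassibi showed that the symmetric group $S_5\cong PGL(2,5)$ is the smallest group with four subgroups violating the Ingleton inequality, and that $PGL(2,q)$ violates it for every prime power $q\geq5$. Their proof of minimality is a computer search through more than a thousand groups. We give a short elementary proof of the whole theorem. One count shows that, in any violation, each of the first two subgroups contains three subgroups in which the equation $xyz=1$ has unusually few solutions. Such triples are easily described in groups of order less than $18$, and they cannot produce a violation in a group of order at most $120$. A smallest violating group therefore acts faithfully on at most six points, which identifies it as $S_5$. The same count shows that the first two subgroups of a violation are never abelian, and determines all the violations in $S_5$.
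\end{abstract}

\section{Introduction}

\subsection{Groups and Entropy}

Let $G_1,G_2,G_3,G_4$ be subgroups of a finite group $G$, and write $G_{12}=G_1\cap G_2$, $G_{123}=G_1\cap G_2\cap G_3$, and so on. If $\Lambda$ is uniform on $G$, the cosets $\Lambda G_i$ are random variables, and those indexed by a set $\alpha$ have joint entropy $\log|G:G_\alpha|$. Chan and Yeung \cite{CY} proved that, up to scaling and limits, every entropy vector arises in this way. Linear inequalities for entropy can thus be studied through the orders of subgroups.

\subsection{The Ingleton Inequality}

The Ingleton inequality \cite{Ing} holds for ranks of subspaces, and hence constrains linear network codes, but it can fail for entropies. For a quadruple $\tau=(G_1,G_2,G_3,G_4)$ it says that the \emph{Ingleton ratio}
\begin{equation}\label{eq:r}
r(\tau)=\frac{|G_{12}||G_{13}||G_{14}||G_{23}||G_{24}|}{|G_1||G_2||G_{34}||G_{123}||G_{124}|}
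\end{equation}
is at most $1$. If $r(\tau)>1$, we say that $\tau$, and also $G$, \emph{violates Ingleton}. We prove the main result of Mao, Thill and Hassibi \cite{MTH}, which extends that of Mao and Hassibi \cite{MH}.

\begin{theorem}\label{thm}
\mbox{}
\begin{enumerate}
\item[(a)] A group of order at most $120$ violates Ingleton if and only if it is isomorphic to $S_5$.
\item[(b)] For each prime power $q\geq5$, the groups $PGL(2,q)$ and $GL(2,q)$ violate Ingleton, with ratio $4(q-1)/(3q)$. The groups $PGL(n,q)$ and $GL(n,q)$ also violate it when $n=3$ and $q\geq4$, and when $n\geq4$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

The difficulty lies in part (a). In \cite{MH,MTH}, minimality is established by running through a library of small groups and testing their quadruples of subgroups, with some conditions to prune the search. Boston and Nan \cite{BN} found further violations, including one in $A_4\times A_4$, and Craven \cite{Cr} extended the exhaustive search to all orders below $1024$. We know of no earlier proof of minimality that avoids such a search. The proof below uses only textbook group theory.

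Our main tool is Lemma~\ref{lem:count}, which bounds $r(\tau)$ by a quantity computed inside $G_1$. The closest earlier results are those of Craven \cite[Sec.~2]{Cr}, who proved that $G_1$ cannot be cyclic in a violation and noted that no example with $G_1$ abelian was known. Corollary~\ref{cor} shows that there is none. A count of the same kind as ours, over a different set of quadruples, appears in Nieuwboer and Pathirana's proof of the Zhang--Yeung inequality for groups \cite{NP}. The condition that $xyz=1$ have only the trivial solution in three subgroups is the triple product property of Cohn and Umans \cite{CU}.

Two ingredients are not new, and we include their short proofs. Lemma~\ref{lem:quot} is a case of \cite[Thm.~1.3]{Cr}. The proof of part (b) is a condensed form of the stabilizer construction in \cite[Sec.~VII]{MTH}, credited there to Aschbacher. We do not revisit the list of additional quadruples in $GL(2,q)$ given in \cite{MTH}.

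Section~\ref{sec:not} fixes notation, and Section~\ref{sec:cond} derives the conditions on a violation. Section~\ref{sec:small} excludes every group of order at most $120$ other than $S_5$, and Section~\ref{sec:con} constructs the violations. The Appendix, which is not needed for Theorem~\ref{thm}, recovers the other output of the original search, the list of all violations in $S_5$.

\section{Notation}\label{sec:not}

All groups are finite, and permutations act on the left. Let $X$ and $Y$ be subgroups of a group $H$.
\begin{itemize}
\item Each element of the set $XY$ has exactly $|X\cap Y|$ factorizations $xy$ with $x\in X$, $y\in Y$. Hence $|XY|=|X||Y|/|X\cap Y|$.
\item $X$ and $Y$ \emph{permute} if $XY=YX$, that is, if $XY$ is a subgroup.
\item $X$ is \emph{core-free} if it contains no nontrivial normal subgroup of $H$. The action on the $n=|H:X|$ cosets then embeds $H$ in $S_n$, so $|X|$ divides $(n-1)!$.
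\item The \emph{density} of a subset $S$ in $H$ is $|S|/|H|$.
\end{itemize}
The ratio \eqref{eq:r} is unchanged by exchanging the subscripts $1$ and $2$, or $3$ and $4$. By the product formula it can be written as
\begin{equation}\label{eq:dens}
r(\tau)=\frac{|G_3G_4|}{|G_1G_2|}\cdot\frac{|G_{13}G_{23}|}{|G_3|}\cdot\frac{|G_{14}G_{24}|}{|G_4|}.
\end{equation}

\section{Conditions on an Ingleton Violation}\label{sec:cond}

\begin{definition}
For subgroups $X,Y,Z$ of $H$, let $t$ be the number of pairs $(y,z)\in Y\times Z$ with $yz\in X$, and put
\[ \rho_H(X,Y,Z)=\frac{|X||Y||Z|}{t\,|H|}. \]
The triple $(X,Y,Z)$ is \emph{sparse} in $H$ if $\rho_H(X,Y,Z)>1$.
\end{definition}

Equivalently, $t$ counts the solutions of $xyz=1$ in $X\times Y\times Z$. This equation can be rotated and inverted, so $\rho_H$ is symmetric in its three arguments.

\begin{lemma}\label{lem:count}
Let $\rho_1=\rho_{G_1}(G_{12},G_{13},G_{14})$ and $W=G_{23}\,(G_{12}\cap G_{13}G_{14})\,G_{24}$. Then $W\subseteq G_2\cap G_3G_4$, and
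\[ r(\tau)\leq\rho_1\,\frac{|W|}{|G_2|}. \]
In particular, if $\tau$ violates Ingleton, then $(G_{12},G_{13},G_{14})$ is sparse in $G_1$ and, by symmetry, $(G_{12},G_{23},G_{24})$ is sparse in $G_2$.
\end{lemma}
\begin{IEEEproof}
Consider the quadruples $(u,y,z,v)\in G_{23}\times G_{13}\times G_{14}\times G_{24}$ with $yz\in G_{12}$. There are $t|G_{23}||G_{24}|$ of them, and their products form $W$. Each product $u(yz)v=(uy)(zv)$ lies in $G_2$ and in $G_3G_4$. A given product determines the pair $(uy,zv)\in G_3\times G_4$ up to $|G_{34}|$ choices. That pair determines $(u,y)$ up to $|G_{123}|$ choices and $(z,v)$ up to $|G_{124}|$ choices. Hence
\[ t\,|G_{23}||G_{24}|\leq|W||G_{34}||G_{123}||G_{124}|. \]
Substituting this in \eqref{eq:r} gives the bound.
\end{IEEEproof}

\begin{lemma}\label{lem:rho}
\mbox{}
\begin{enumerate}
\item[(i)] No two members of a sparse triple permute. In particular they are distinct, and none is normal in $H$.
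\item[(ii)] If $N\trianglelefteq H$ and $N\leq X$, then $\rho_H(X,Y,Z)$ is unchanged on passing to the images in $H/N$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For independent uniform elements $y\in Y$ and $z\in Z$,
\[ 1/\rho_H(X,Y,Z)=|H:X|\cdot\Pr[yz\in X]. \]
Both factors on the right are preserved in (ii). For (i), suppose by symmetry that $L=YZ$ is a subgroup. Then $yz$ is uniform on $L$, so $\Pr[yz\in X]=|L\cap X|/|L|=|X|/|LX|\geq1/|H:X|$. Thus $\rho_H(X,Y,Z)\leq1$.
\end{IEEEproof}

\begin{corollary}\label{cor}
If $G_1$ or $G_2$ is abelian, then $r(\tau)\leq1$.
\end{corollary}

\begin{lemma}\label{lem:quot}
If $\tau$ violates Ingleton and $G_2$ contains a normal subgroup $N$ of $G$, then $G/N$ violates Ingleton.
\end{lemma}
\begin{IEEEproof}
Replace the four subgroups by their images in $G/N$, and use \eqref{eq:dens}. The density of $G_1G_2$ in $G$ is unchanged, because this set is a union of cosets of $N$. The densities of $G_3G_4$ in $G$, of $G_{13}G_{23}$ in $G_3$, and of $G_{14}G_{24}$ in $G_4$ do not decrease. Indeed, a surjective homomorphism never lowers the density of a subset, and the image of an intersection lies in the intersection of the images. So the ratio does not decrease.
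\end{IEEEproof}

\section{The Smallest Violating Group}\label{sec:small}

\subsection{Sparse Triples in Small Groups}

The three subgroups of order $2$ in $S_3$ have $t=1$, so they form a sparse triple with $\rho=8/6=4/3$. Below order $18$ there is little else.

\begin{lemma}\label{lem:types}
A sparse triple $(X,Y,Z)$ in a group $H$ of order less than $18$ has one of the following types.
\begin{enumerate}
\item[I.] There is $N\trianglelefteq H$ with $|N|\leq2$ and $H/N\cong S_3$, the images of $X,Y,Z$ in $H/N$ are its three subgroups of order $2$, and $\rho_H(X,Y,Z)=4/3$.
\item[II.] $H\cong A_4$, and each of $X,Y,Z$ has order $2$ or $3$.
\end{enumerate}
In both cases $|YZ|\leq\frac34|H|$.
\end{lemma}
\begin{IEEEproof}
We use induction on $|H|$. By Lemma~\ref{lem:rho}(i), $H$ is nonabelian and the three subgroups are distinct and nontrivial. Let $X$ be the largest.

Suppose $X$ contains a nontrivial normal subgroup $N$ of $H$. By Lemma~\ref{lem:rho}(ii), the images form a sparse triple in $H/N$, which has order at most $8$. By induction $H/N\cong S_3$. Hence $|N|=2$, and the triple has type I.

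Otherwise $|X|$ divides $(n-1)!$, where $n=|H:X|$ and $n|X|<18$.
\begin{itemize}
\item If $|X|\geq4$, then $n\leq4$. Divisibility forces $|X|=6$ and $n=4$, so $|H|=24$, which is too large.
\item If $|X|=3$, then $n$ is $4$ or $5$. Groups of order $15$ are abelian, so $H$ is a subgroup of order $12$ in $S_4$. This is type II.
\item If $|X|=2$, sparseness gives $|H|<8$, so $H\cong S_3$. This is type I.
\end{itemize}
Finally, the density of any product of two of the subgroups is at most $4/6$ in type I and at most $9/12$ in type II.
\end{IEEEproof}

\begin{lemma}\label{lem:I}
If $(G_{12},G_{13},G_{14})$ has type I in $G_1$, then $r(\tau)\leq\frac43\,|G_{23}G_{24}|/|G_2|$.
\end{lemma}
\begin{IEEEproof}
Let $y\in G_{13}$ and $z\in G_{14}$ with $yz\in G_{12}$. Since $t=1$ in $S_3$, both $y$ and $z$ lie in $N$. As $|N|\leq2$, the product $yz$ is $1$, $y$ or $z$, and so lies in $G_{23}$ or in $G_{24}$. Thus $W=G_{23}G_{24}$ in Lemma~\ref{lem:count}.
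\end{IEEEproof}

\subsection{The Case of Small $G_1$ and $G_2$}

\begin{proposition}\label{prop:18}
If $\tau$ violates Ingleton and $|G|<144$, then $G_1$ or $G_2$ has order at least $18$.
\end{proposition}
\begin{IEEEproof}
Suppose not. Then Lemma~\ref{lem:types} applies to both sparse triples of Lemma~\ref{lem:count}. If the triple in $G_1$ had type I, Lemma~\ref{lem:I} would give $r(\tau)\leq\frac43\cdot\frac34=1$. By symmetry, both triples have type II.

Thus $G_1\cong G_2\cong A_4$, and the five groups in the numerator of \eqref{eq:r} have order $2$ or $3$. Distinct subgroups of prime order meet trivially, so $G_{123}=G_{124}=1$. The denominator of \eqref{eq:r} is therefore $144|G_{34}|$, while the numerator is $243$, $162$, or at most $108$. Hence $G_{34}=1$, at most one of the five groups has order $2$, and $r(\tau)\geq162/144=9/8$.

\emph{Case 1: $|G_{12}|=3$.} By symmetry we may assume $|G_{13}|=|G_{14}|=3$. Let $G_1\cong A_4$ act on four points, labelled so that $G_{1i}$ is the stabilizer of $i$ for $i=2,3,4$. None of the nine elements of $G_{13}G_{14}$ sends $4$ to $3$, and the other three elements of $G_1$ all do. Exactly one element $g$ of $G_{12}$ sends $4$ to $3$. So $t=2$ and $\rho_1=27/24=9/8$.

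Since $r(\tau)\geq9/8$, Lemma~\ref{lem:count} forces $W=G_2$. In particular $g=cd$ with $c\in G_3$ and $d\in G_4$. From $gG_{14}g^{-1}=G_{13}$ we get
\[ dG_{14}d^{-1}=c^{-1}G_{13}c\leq G_3\cap G_4=1, \]
a contradiction.

\emph{Case 2: $|G_{12}|=2$.} The other four groups have order $3$. Since $G_3\supseteq G_{13}G_{23}$ and $G_4\supseteq G_{14}G_{24}$, the orders $|G_3|$ and $|G_4|$ are multiples of $3$ and at least $9$. Also $|G_3||G_4|=|G_3G_4|\leq|G|<144$, so one of them equals $9$. Thus $|G|$ is a multiple of $36$ with $81\leq|G|<144$, that is, $|G|=108$.

Let $N$ be the kernel of the action of $G$ on the four cosets of a Sylow $3$-subgroup. It is a $3$-group whose index divides $24$, so $|N|\geq9$. It meets $G_1\cong A_4$ trivially, so $|N|=9$ and $G=NG_1$. Let $V$ be the commutator subgroup of $G_1$, a Klein four-group. The group $\mathrm{Aut}(N)$ is abelian or is $GL(2,3)$. Its commutator subgroup therefore has at most one involution, since $-I$ is the only involution of $SL(2,3)$. So some involution of $V$ centralizes $N$. All three then do, being conjugate in $G_1$. Hence $V$ is normal in $NG_1=G$, and is the only Sylow $2$-subgroup of $G$. It follows that $V\leq G_2$ as well, contrary to $|G_{12}|=2$.
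\end{IEEEproof}

\subsection{Identifying the Group}

\begin{proposition}\label{prop:S5}
If $\tau$ violates Ingleton and $|G|\leq120$, then $G\cong S_5$, and the larger of $|G_1|$ and $|G_2|$ is $20$ or $24$.
\end{proposition}
\begin{IEEEproof}
We use induction on $|G|$, and assume $|G_1|\leq|G_2|$. Proper quotients of $G$ have order at most $60$, so by induction they do not violate Ingleton. By Lemma~\ref{lem:quot}, $G_2$ is core-free. By Proposition~\ref{prop:18}, $|G_2|\geq18$. So $G$ embeds in $S_n$ with $n=|G:G_2|\leq6$, and $|G_2|$ divides $(n-1)!$. As $18\leq|G_2|\leq120/n$, the only possibilities are
\[ (n,|G_2|)=(5,24)\qquad\text{and}\qquad(n,|G_2|)=(6,20). \]
In both, $|G|=120$. In the first, $G=S_5$. In the second, $G$ has index $6$ in $S_6$. The action of $S_6$ on the six cosets of $G$ is faithful, because $G$ does not contain $A_6$. This action identifies $G$ with a point stabilizer in $S_6$, so again $G\cong S_5$.
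\end{IEEEproof}

\section{Explicit Violations in $PGL(n,q)$ and $GL(n,q)$}\label{sec:con}

Let $G$ act on a set, and let $u,v,w$ be three distinct points such that every permutation of $\{u,v,w\}$ is induced by an element of $G$. Take the setwise stabilizers
\begin{equation}\label{eq:stab}
G_1=\mathrm{Stab}\{u,v,w\},\quad G_2=\mathrm{Stab}\{u\},\quad G_3=\mathrm{Stab}\{u,v\},\quad G_4=\mathrm{Stab}\{u,w\}.
\end{equation}
Each of $G_{34}$, $G_{123}$, $G_{124}$ is the pointwise stabilizer of the three points. Call its order $d$. Then $|G_1|=6d$ and $|G_{12}|=|G_{13}|=|G_{14}|=2d$. Let $\ell$ be the length of the orbit of $v$ under $G_2$, and $c$ the length of the orbit of $w$ under $G_{23}$. The groups $G_{23}$ and $G_{24}$ are the pointwise stabilizers of $\{u,v\}$ and $\{u,w\}$. They are conjugate and have order $cd$, and $|G_2|=\ell cd$. Therefore
\begin{equation}\label{eq:ratio}
r(\tau)=\frac{(2d)^3(cd)^2}{6d\cdot\ell cd\cdot d^3}=\frac{4c}{3\ell}.
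\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm}]
Let $G$ be $GL(n,q)$ or $PGL(n,q)$, acting on the one-dimensional subspaces of $\mathbb F_q^n$.

For $n=2$ the action is $3$-transitive on $q+1$ points. Any three points will do, with $\ell=q$ and $c=q-1$. The ratio \eqref{eq:ratio} is $4(q-1)/(3q)$, which exceeds $1$ when $q\geq5$.

For $n\geq3$ the group is transitive on ordered triples of independent points, and we take such a triple. Then $\ell=q+q^2+\dots+q^{n-1}$, and $c=\ell-q$ is the number of points off the line through $u$ and $v$. The ratio exceeds $1$ exactly when $\ell>4q$, that is, when $n\geq4$, or $n=3$ and $q\geq4$. This proves (b).

In particular $PGL(2,5)$, of order $120$, violates Ingleton. By Proposition~\ref{prop:S5} it is isomorphic to $S_5$, and no other group of order at most $120$ violates Ingleton. This proves (a).
\end{IEEEproof}

\begin{remark}
The proof of Proposition~\ref{prop:S5} extends to $|G|<144$. The only new cases are $n=7$ with $|G_2|=18$ or $20$. There $|G|$ is $126$ or $140$, so the Sylow $7$-subgroup is normal. This is impossible, since its normalizer in $S_7$ has order $42$. Thus $S_5$ is the only violating group of order less than $144$. The violation in $A_4\times A_4$ \cite{BN} shows that $144$ cannot be increased.
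\end{remark}

\section{Conclusion}

An Ingleton violation requires a sparse triple inside each of $G_1$ and $G_2$. In a group of order at most $120$, this forces one of these two subgroups to have index at most six, and the minimality of $S_5$ follows from the action on its cosets. Since sparseness is tested within a single subgroup, it may also help to shorten searches for violations in larger groups.

\appendix[All Violations in $S_5$]

We use the following standard facts about the subgroups of $S_5$. Those of order $24$ are the point stabilizers. Those of order $12$ contain no element of order $4$. A subgroup of order divisible by $5$ either contains $A_5$ or lies in the normalizer of a Sylow $5$-subgroup. These normalizers are isomorphic to $AGL(1,5)$, of order $20$, in which the non-normal subgroups are cyclic of order $2$ or $4$.

\begin{proposition}
Every violating quadruple in $S_5\cong PGL(2,5)$ with $|G_1|\leq|G_2|$ has the form \eqref{eq:stab} for three points of the projective line over $\mathbb F_5$.
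\end{proposition}
\begin{IEEEproof}
By Proposition~\ref{prop:S5}, $|G_2|$ is $20$ or $24$. We use Lemma~\ref{lem:rho}(i) freely for the two sparse triples.

We first show that $|G_1G_2|<96$. Otherwise \eqref{eq:dens} gives $96<|G_3G_4|\leq120$. No divisor of $24^2$ lies in this range, so we may assume that $5$ divides $|G_3|$. Since $G_{13}$ is not normal in $G_1$, the group $G_3$ does not contain $A_5$. Hence $|G_3|=5\cdot2^k$. For $i=1,2$, the order of $G_{i3}$ is prime to $5$, since otherwise $G_i$ would lie in a copy of $AGL(1,5)$ and have $G_{i3}$ as a normal subgroup. So $|G_{13}G_{23}|$ is a power of $2$, and is at most $\frac45|G_3|$. Now \eqref{eq:dens} gives $r(\tau)\leq\frac{120}{96}\cdot\frac45=1$, a contradiction.

Two distinct subgroups with orders in $\{20,24\}$ have a product of size at least $96$, so $|G_1|<18$. In type II we would have $|G_1:G_{12}|\geq4$, with $|G_1:G_{12}|=6$ if $|G_2|=20$, and again $|G_1G_2|\geq96$. So the triple in $G_1$ has type I, and Lemma~\ref{lem:I} gives
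\[ \tfrac34|G_2|<|G_{23}G_{24}|<|G_2|. \]
No divisor of $24^2$ lies strictly between $18$ and $24$. Hence $|G_2|=20$, and $G_{23}$ and $G_{24}$ are cyclic of order $4$. If $|G_1|=12$, the cyclic group $G_{12}$ has order $2$ and $|G_1G_2|=120$, which was excluded. So $G_1\cong S_3$.

Now $r(\tau)=16/(15|G_{34}|)$, so $G_{34}=1$. The orders of $G_3$ and $G_4$ are at least $8$, and their product is at most $120$. Both groups contain an element of order $4$, so both have order $8$.

The subgroups of order $20$ are conjugate, so $G_2$ is the stabilizer of a point $u$ of the projective line. The orbit of $u$ under $G_1$ has three points $u,v,w$, named so that $G_{13}$ exchanges $u,v$ and $G_{14}$ exchanges $u,w$. The group $G_{23}$ fixes $u$ and exactly one other point. It is normal in $G_3$, so $G_3$ preserves this pair, which must be $\{u,v\}$. Likewise $G_4$ preserves $\{u,w\}$. By sharp $3$-transitivity, the stabilizers of triples and of pairs have orders $6$ and $8$. So the four subgroups are those in \eqref{eq:stab}.
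\end{IEEEproof}

The $120$ ordered triples $(u,v,w)$ give distinct, mutually conjugate quadruples, and exchanging $v$ with $w$ exchanges $G_3$ with $G_4$. Up to the symmetries of the subscripts there are thus $60$ violations in $S_5$, all conjugate, as the search in \cite{MTH} reported.

\begin{thebibliography}{9}

\bibitem{CY} T.~H. Chan and R.~W. Yeung, ``On a relation between information inequalities and group theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, pp.~1992--1995, 2002.

\bibitem{Ing} A.~W. Ingleton, ``Representation of matroids,'' in \emph{Combinatorial Mathematics and its Applications}. London: Academic Press, 1971, pp.~149--167.

\bibitem{MTH} W.~Mao, M.~Thill, and B.~Hassibi, ``On the Ingleton-violations in finite groups,'' arXiv:1202.5599, 2012.

\bibitem{MH} W.~Mao and B.~Hassibi, ``Violating the Ingleton inequality with finite groups,'' in \emph{Proc. 47th Allerton Conf. on Communication, Control, and Computing}, 2009. arXiv:0910.1335.

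\bibitem{BN} N.~Boston and T.-T. Nan, ``Violations of the Ingleton inequality and revising the four-atom conjecture,'' \emph{Kybernetika}, vol.~56, no.~5, pp.~916--933, 2020.

\bibitem{Cr} D.~A. Craven, ``The Ingleton inequality holds for metacyclic groups and fails for supersoluble groups,'' arXiv:2505.22565, 2025.

\bibitem{NP} H.~Nieuwboer and L.~Pathirana, ``A simple proof of the group-theoretic Zhang--Yeung inequality,'' arXiv:2609.35451, 2026.

\bibitem{CU} H.~Cohn and C.~Umans, ``A group-theoretic approach to fast matrix multiplication,'' in \emph{Proc. 44th IEEE Symp. on Foundations of Computer Science}, 2003, pp.~438--449.

\end{thebibliography}

\end{document}
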